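\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\tG}{\widetilde{G}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\tP}{\widetilde{P}}
\newcommand{\tA}{\widetilde{A}}
\newcommand{\tw}{\widetilde{w}}
\newcommand{\oP}{\overline{P}}
\newcommand{\oU}{\overline{U}}
\newcommand{\osi}{\overline{\sigma}}
\newcommand{\Ql}{\overline{\mathbb{Q}}_\ell}
\newcommand{\Zl}{\overline{\mathbb{Z}}_\ell}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
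\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title[Types and Whittaker Models for Covers of High Degree]{Intertwining Operators Modulo $\ell$ and Types for Covers of High Degree of Reductive $p$-adic Groups with Application to Whittaker Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an $n$-fold Brylinski--Deligne cover of a reductive $p$-adic group, we study how the representations of a compact open pro-$p$ subgroup are distributed among the constituents of a representation induced from a supercuspidal one. When the quadratic form of the cover vanishes on no coroot and the prime-to-$p$ part of $n$ is large, each constituent receives a share nearly proportional to the length of its Jacquet module. The estimate is uniform in the subgroup, the depth and the local field. In particular, every irreducible representation of every compact open pro-$p$ subgroup is a type.

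We then give an application to Whittaker models in characteristic zero. On such a cover the wave front set is constant on each Bernstein component, and an irreducible genuine representation is generic if and only if its supercuspidal support is generic.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a non-archimedean local field of residual characteristic $p$ that contains $n$ distinct $n$-th roots of unity. Let $G$ be the group of $F$-points of a connected reductive group, not a torus, and let $\tG$ be the $n$-fold cover of $G$ attached to a central extension by $K_2$ in the sense of Brylinski and Deligne \cite{BD}. Denote by $Q$ its quadratic form. All representations will be smooth and genuine with respect to a fixed faithful character $\epsilon$ of $\mu_n$.

Let $P=MU$ be a parabolic subgroup, $\sigma$ an irreducible supercuspidal representation of $\tM$, and $\pi$ an irreducible subquotient of the induced representation $i_P\sigma$. If $G$ is quasi-split and $\pi$ is generic, then $\sigma$ is generic by Rodier's heredity theorem. The trivial representation shows that the converse fails for linear groups.

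On covers of high degree the converse has been observed in several cases. For theta representations this goes back to Kazhdan and Patterson \cite{KP} and was extended by Gao \cite{Gao}. For tame covers of split groups, Gao, Gurevich and Karasiewicz \cite{GGK1,GGK2} proved that all Iwahori-spherical representations are generic when $n$ is large. D.~Prasad asked for a group theoretic explanation of this fact. Karasiewicz \cite{Kar} gave one by Moy--Prasad theory, which also applies to the principal series of depth zero. For the Kazhdan--Patterson and Savin covers of general linear groups, wave front sets were studied by Gao, Wang and Zou \cite{GWZ}.

However, these works depend on depth zero types or on features of general linear groups. They leave open whether the converse holds for an arbitrary Bernstein component of a cover of high degree. We will show that it does, and that the phenomenon concerns all representations of pro-$p$ subgroups.

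To be precise, let $\ell\ne p$ be a prime. For an absolute root $\alpha$ put $n_\alpha=n/\gcd(n,Q(\alpha^\vee))$, and let $N_\ell$ be the largest power of $\ell$ that divides all the $n_\alpha$. Let $W$ be the relative Weyl group and $W(M)=N_G(M)/M$. For an irreducible representation $\kappa$ of a compact open pro-$p$ subgroup of $\tG$, write $[\pi:\kappa]$ for its multiplicity in $\pi$. We prove in Theorem~\ref{thm:main} that
\begin{equation}\label{eq:intro}
\left|[\pi:\kappa]-\frac{\len(r_P\pi)}{|W(M)|}\,[i_P\sigma:\kappa]\right|\le\frac{6|W|H_G}{N_\ell}\,[i_P\sigma:\kappa].
\end{equation}
Here $r_P$ is the Jacquet functor and $H_G$ is an explicit integer that depends only on the absolute root system. If
\begin{equation}\label{eq:high}
N_\ell\ge3|W|^2H_G\quad\text{for some prime }\ell\neq p,
\end{equation}
then $\pi$ and $i_P\sigma$ contain the same $\kappa$, and every $\kappa$ is a type in the sense of Bushnell and Kutzko \cite{BK}. When $Q$ vanishes on no coroot, \eqref{eq:high} holds for every $n$ whose prime-to-$p$ part exceeds a bound depending only on the root system and on $Q$ (Remark~\ref{rmk:degree}). The group need not be split, the cover need not be tame, and there is no condition on $p$ or on the depth. For $F$ of characteristic zero we deduce that $\pi$ and $i_P\sigma$ have the same wave front set, and that $\pi$ is generic if and only if $\sigma$ is (Theorems~\ref{thm:WF} and~\ref{thm:generic}). We prove nothing when $n$ is a power of $p$, and the bound \eqref{eq:high} is not optimal.

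The proof is by reduction modulo $\ell$. There the $\ell$-part of the cover becomes invisible, so that a large subgroup of the split centre of $M$ acts on the reduction of $i_P\sigma$ by intertwining operators. We show that $|W(M)|$ translates of the reduction of $\pi$ by such operators fill almost all of the representation induced from its Jacquet module. For this one has to invert the standard intertwining operators modulo $\ell$. This is possible because $\ell$ divides the order of the multiplicative group of the residue field: a fixed point argument then shows that Harish-Chandra's $j$-function is congruent to $1$.

The regularization of intertwining operators by the geometric lemma is taken from Waldspurger \cite[IV.1]{Wal}. It was carried over to modular and integral coefficients by Dat \cite{Dat} and by Helm and Moss \cite{HM}, and the use of $\ell$-adic valuations of exponents also comes from \cite{Dat}. The fixed point argument is in the spirit of the Smith theory of Treumann and Venkatesh \cite{TV}. The commutator characters that grade $\sigma$ appear, for tori, in \cite{Kar}. The shape of the $\mu$-function of a cover is quoted from Heiermann and Wu \cite{HW}.

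\setcounter{tocdepth}{1}
\tableofcontents

\section{Preliminaries}\label{sec:prelim}

Let $q$ be the cardinality of the residue field of $F$ and $\varpi$ a uniformizer. A tilde denotes the preimage in $\tG$ of a subgroup of $G$. Unipotent radicals lift to $\tG$ canonically and equivariantly \cite[Appendix~I]{MW2}, and we identify them with their lifts.

For a Levi subgroup $M$, let $\cP(M)$ be the set of parabolic subgroups with Levi factor $M$, and let $A_M$ be the maximal split torus in its centre. Put $\Lambda=M/M^1$, where $M^1$ is the common kernel of the unramified characters. For $a\in A_M$ and $g\in M$, the commutator $[a,g]\in\mu_n$ of two lifts is well defined, continuous and bimultiplicative. Thus the preimage $Z_M$ of $\{a^n\mid a\in A_M\}$ is central in $\tM$. Let $B_Q$ be the bilinear form of $Q$ and $(\cdot,\cdot)_n$ the Hilbert symbol. By \cite[Corollary~3.14]{BD},
\begin{equation}\label{eq:comm}
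[y_1(s),y_2(t)]=(s,t)_n^{B_Q(y_1,y_2)}\qquad(y_1,y_2\in X_*(A_M),\ s,t\in F^\times).
\end{equation}

\begin{defn}
Let $Q_0$ be the Weyl invariant quadratic form on the absolute coroot lattice that takes the value $1$ on the short coroots of each irreducible component. Let $2\rho^\vee$ be the sum of the positive coroots. Put $H_G=4Q_0(2\rho^\vee)$.
\end{defn}

Fix a prime $\ell\ne p$ and write $n=n_\ell m$, with $n_\ell$ a power of $\ell$ and $m$ prime to $\ell$. The inequality \eqref{eq:intro} is trivial if $N_\ell\le H_G$, so \emph{we will assume that $N_\ell>H_G$}. Then $\ell$ divides $n$, and hence
\[
q\equiv1\pmod\ell .
\]
Let $\zeta$ generate the group of roots of unity of $\ell$-power order in $F$. Its order is at least $n_\ell\geq N_\ell$. The extension $F(\zeta^{1/n})/F$ is unramified of degree $n_\ell$, so $(\zeta,\cdot)_n$ is an unramified character of order $n_\ell$. By \eqref{eq:comm}, the preimage $\cC$ in $\tA_M$ of the group of elements of $\ell$-power order of $A_M$ is a finite abelian group. For $g\in M$ or $g\in\tM$, define a character of $\cC$ of $\ell$-power order by
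\[
\chi_g(x)=\epsilon([x,g]).
\]

\begin{lemma}\label{lemma:y}
There is a cocharacter $y\in X_*(A_M)$ with the following properties.
\begin{enumerate}
\item For every $P=MU\in\cP(M)$, conjugation by $c=y(\zeta)$ fixes no non-trivial element of $U$.
\item For every $w\in W(M)\setminus\{1\}$, one has $wy\ne y$, and the character $\chi_b$ with $b=(wy-y)(\varpi)^m$ has order at least $N_\ell/H_G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a maximal $F$-torus of $M$ and an element of $\cP(M)$. Let $y$ be the sum of the coroots of the absolute roots in its unipotent radical. It is Galois invariant and orthogonal to the roots of $M$, so it lies in $X_*(A_M)$. It pairs non-trivially with every other root. Hence its centralizer is $M$, and $wy\neq y$ for $w\ne1$.

For a suitable order, $y$ is an orthogonal projection of $2\rho^\vee$, so $4Q_0(y)\le H_G$. By the Cauchy--Schwarz inequality, $0<|\langle\alpha,y\rangle|\le2Q_0(y)^{1/2}\le H_G$ for the roots $\alpha$ outside $M$. As $\zeta$ has order greater than $H_G$, we get $\alpha(c)\ne1$ for these roots. This gives (1).

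Write $y=\sum y_i$ according to the $F$-simple factors of the derived group. Each $y_i$ lies in $X_*(A_M)$. Choose $i$ with $z_i=wy_i-y_i\neq0$, and let $\beta^\vee$ be a short coroot of this factor. On the coroot lattice of the factor one has $Q=Q(\beta^\vee)Q_0$, and distinct factors are orthogonal for $B_Q$. Therefore
\[
B_Q(y_i,wy-y)=-Q(z_i)=-Q(\beta^\vee)Q_0(z_i),\qquad 0<Q_0(z_i)\le4Q_0(y_i)\le H_G .
\]
By \eqref{eq:comm}, $[y_i(\zeta),b]$ has order $n_\ell/\gcd(n_\ell,Q(\beta^\vee)Q_0(z_i))\ge N_\ell/H_G$.
\end{proof}

We fix $y$ and $c$ as in the lemma. The $c$-stable compact open subgroups of $U$ can be taken arbitrarily small or arbitrarily large. We normalize the Haar measure on each unipotent radical so that one of them has volume $1$. It then takes values in $\mathbb Z[1/p]$.

Identify $\mathbb C$ with $\Ql$. Let $\Zl$ be the valuation ring of $\Ql$ and $k$ its residue field. For a commutative $\Zl$-algebra $R$, a representation over $R$ is genuine if $\mu_n$ acts through $\epsilon:\mu_n\to\Zl^\times\to R^\times$. Normalized parabolic induction $i_P$ and the normalized Jacquet functor $r_P$ are defined over $R$. They are exact, they commute with extension of scalars, and $r_P$ is left adjoint to $i_P$. A representation is called cuspidal if its proper Jacquet modules vanish.

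For $P=MU$, let $\oP=M\oU$ be the opposite parabolic subgroup. If $\tau$ is a representation of $\tM$, restriction to $U$ identifies the functions in $i_{\oP}\tau$ supported in the big cell with $C_c^\infty(U,\tau)$. We will use the geometric lemma \cite[Theorem~5.2]{BZ} in the following form. It is a statement on totally disconnected groups, and its proof is valid over $R$ (see also \cite[II.2]{Vig} and \cite[\S2]{Dat}).

\begin{prop}\label{prop:geom}
Let $\tau$ be a cuspidal representation of $\tM$ over $R$, and let $P,P'\in\cP(M)$. Then $r_Pi_{P'}\tau$ has a filtration, functorial in $\tau$, whose successive quotients are the conjugates $w\tau$, $w\in W(M)$.
\begin{enumerate}
\item If $P'=P$, the term $w=1$ is the quotient $\ev:r_Pi_P\tau\to\tau$ given by $f\mapsto f(1)$.
\item If $P'=\oP$, the term $w=1$ is a subrepresentation $\beta:\tau\hookrightarrow r_Pi_{\oP}\tau$. The class of $f\in C_c^\infty(U,\tau)$ is $\beta(\int_Uf(u)\,du)$.
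\end{enumerate}
\end{prop}

Over $\Ql$ we use the theory of the supercuspidal support and the Bernstein decomposition, which are valid for covers \cite{Be,KS}. In particular, for $\sigma$ irreducible supercuspidal, $i_P\sigma$ has finite length, and its class in the Grothendieck group depends only on the conjugacy class of $(M,\sigma)$. Each of its irreducible subquotients embeds in $i_{P'}\sigma$ for some $P'\in\cP(M)$.

\section{Regularized intertwining operators}\label{sec:reg}

Let $\cA_R$ be the group of $b\in\tA_M$ such that $\epsilon([b,g])=1$ in $R$ for all $g\in M$. It contains $Z_M$ and is normalized by the normalizer of $\tM$. If $R$ is a $k$-algebra, then $\epsilon$ is trivial on the $m$-th powers in $\mu_n$. In that case $\cA_R$ contains the preimage of $\{a^m\mid a\in A_M\}$, and in particular $\cC$.

On every genuine representation $\tau$ of $\tM$ over $R$, the group $\cA_R$ acts by commuting $\tM$-endomorphisms. By functoriality, $b\in\cA_R$ defines a $\tG$-endomorphism of $i_{P'}\tau$ and an $\tM$-endomorphism of $r_Pi_{P'}\tau$. We denote both by $b_\tau$. The element $b$ also acts on $r_Pi_{P'}\tau$ as an element of $\tM$, and we denote this action by $b_G$. All these operators on $r_Pi_{P'}\tau$ commute with each other.

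\begin{defn}
Fix $a\in\cA_R$. For $w\in W(M)$, put $a_w=\tw a\tw^{-1}$, where $\tw\in\tG$ is a representative of $w$. The action of $a_w$ does not depend on this choice. Set
\[
D=\prod_{w\ne1}(a-a_w),\qquad \Delta=\prod_{w\ne1}\bigl(a_\tau-(a_w)_G\bigr).
\]
We let $D$ act on $\tau$ through $\tau$, and on $i_{P'}\tau$ by functoriality. The operator $\Delta$ acts on $r_Pi_{P'}\tau$.
\end{defn}

\begin{lemma}\label{lemma:Delta}
Let $\tau$ be cuspidal. Then $\Delta$ vanishes on the kernel of $\ev$ in $r_Pi_P\tau$, and it maps $r_Pi_{\oP}\tau$ into $\beta(\tau)$.
\end{lemma}

\begin{proof}
On the subquotient $w\tau$ of Proposition~\ref{prop:geom}, both $(a_w)_G$ and $a_\tau$ act by $\tau(a)$. So the factor of $\Delta$ indexed by $w$ kills this subquotient.
\end{proof}

\begin{defn}
For $\tau$ cuspidal, let $\cJ_{P|\oP}:i_{\oP}\tau\to i_P\tau$ be the $\tG$-homomorphism that corresponds to $\beta^{-1}\Delta$ by Frobenius reciprocity. Thus
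\[
(\cJ_{P|\oP}f)(1)=\beta^{-1}\Delta[f],
\]
where $[f]$ is the class of $f$ in the Jacquet module. Define $\cJ_{\oP|P}$ by exchanging $P$ and $\oP$.
\end{defn}

These operators are functorial in $\tau$ and compatible with extension of scalars. In particular they commute with the $b_\tau$.

We will need the injectivity half of the second adjointness theorem, which is elementary.

\begin{lemma}\label{lemma:inj}
Let $\tau$ be an admissible cuspidal representation over $k$, and let $\Phi:i_{\oP}\tau\to V$ be a $\tG$-homomorphism. If $r_P(\Phi)\circ\beta=0$, then $\Phi=0$.
\end{lemma}

\begin{proof}
For a compact open subgroup $U'$ of $U$ and $\xi\in\tau$, let $\varphi_{U',\xi}\in C_c^\infty(U,\tau)$ be $\vol(U')^{-1}\xi$ times the characteristic function of $U'$. Let $E$ be the space of vectors of $\tau$ fixed by some open pro-$p$ subgroup. It has finite dimension and is stable under $Z_M$.

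By hypothesis, $\Phi(\varphi_{U',\xi})$ has image $0$ in $r_PV$. So there is a compact open subgroup $U''\supseteq U'$ such that averaging over $U''$ kills $\Phi(\varphi_{U',\xi})$ for all $\xi\in E$. This means that $\Phi(\varphi_{U'',\xi})=0$ for all $\xi\in E$. Translating by the powers of an element of $Z_M$ that contracts $U$, we get the same for arbitrarily small subgroups in place of $U''$. As $E$ is arbitrary, $\Phi$ vanishes on $C_c^\infty(U,\tau)$. The translates of the big cell cover the flag variety, so this subspace generates $i_{\oP}\tau$.
\end{proof}

\section{The composition of intertwining operators --- characteristic $\ell$}\label{sec:modl}

In this section $R$ is a $k$-algebra and $a\in\cA_R$. We denote a lift of $c$ to $\cC$ by the same letter.

\begin{lemma}\label{lemma:smith}
Let $h$ be a locally constant, compactly supported function on $U$ with values in an $R$-module. If $h(cuc^{-1})=h(u)$ for all $u$, then $\int_Uh(u)\,du=h(1)$.
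\end{lemma}

\begin{proof}
Choose a $c$-stable compact open subgroup $U'$ under which $h$ is right invariant. Conjugation by $c$ generates a finite $\ell$-group acting on $U/U'$. The orbits with more than one element contribute $0$ to the integral.

Suppose that a coset $uU'$ is stable under $c$. It is an inverse limit of finite $c$-sets whose cardinalities are powers of $p$. Each of these has a fixed point, so $uU'$ has one by compactness. By Lemma~\ref{lemma:y}(1), $uU'=U'$. Hence the integral is $\vol(U')h(1)$.

Applying this to the characteristic function of a $c$-stable subgroup of volume $1$, with $U'$ small enough, gives $\vol(U')=1$ in $k$.
\end{proof}

\begin{prop}\label{prop:JJ}
For every cuspidal representation $\tau$ of $\tM$ over $R$,
\[
D\,\cJ_{P|\oP}\,\cJ_{\oP|P}=D^3\quad\text{on }i_P\tau .
\]
\end{prop}

\begin{proof}
Call a function $f$ in $i_P\tau$ or $i_{\oP}\tau$ \emph{balanced} if $f(gc)=\tau(c)f(g)$ for all $g\in\tG$. Such a function satisfies $f(cuc^{-1})=f(u)$ on $U$ and on $\oU$. The balanced functions are preserved by the operators $\cJ$, by the $b_\tau$, by right translation by $\cA_R$, and by averaging over $c$-stable compact subgroups of $U$ or $\oU$.

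We claim first that
\begin{equation}\label{eq:balanced}
(\cJ_{P|\oP}f)(1)=Df(1)\qquad\text{for balanced }f\in i_{\oP}\tau .
\end{equation}
The operator $(a_w)_G$ lifts to $i_{\oP}\tau$ as $\delta_P^{-1/2}(a_w)$ times right translation by $a_w$. This gives a lift of $\Delta$. Let $f'$ be the image of $f$ under it. Then $f'$ is balanced and $[f']=\Delta[f]$. Since $\delta_P$ takes values in $q^{\mathbb Z}$ and $q=1$ in $k$,
\[
f'(1)=\prod_{w\neq1}\bigl(\tau(a)-\delta_P^{-1}(a_w)\tau(a_w)\bigr)f(1)=Df(1).
\]
By Lemma~\ref{lemma:Delta}, $f'$ has the same class in the Jacquet module as an element of $C_c^\infty(U,\tau)$. So the average $f''$ of $f'$ over a large enough $c$-stable compact open subgroup $U'\subseteq U$ lies in $C_c^\infty(U,\tau)$. It is balanced and has the same class as $f'$. Lemma~\ref{lemma:smith}, applied to the numerator and denominator in the last step as well, gives
\[
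\beta^{-1}[f']=\int_Uf''(u)\,du=f''(1)=\frac1{\vol(U')}\int_{U'}f'(u)\,du=f'(1).
\]
This proves \eqref{eq:balanced}. The same formula holds for $\cJ_{\oP|P}$.

Now let $\theta:r_Pi_P\tau\to\tau$ be the $\tM$-homomorphism that corresponds to $\cJ_{P|\oP}\cJ_{\oP|P}$. For balanced $f$ we have $\theta[f]=D^2f(1)$. Every $\xi\in\tau$ is the value at $1$ of a balanced function: take the function supported in the big cell that equals $\xi$ on a $c$-stable compact open subgroup of $\oU$ and vanishes on the rest of $\oU$.

The map $\theta$ transforms both $b_G$ and $b_\tau$ into $\tau(b)$, so $\theta\Delta=D\theta$. By Lemma~\ref{lemma:Delta}, $D\theta$ vanishes on the kernel of $\ev$. Hence $D\theta=D^3\ev$, and the proposition follows by Frobenius reciprocity.
\end{proof}

\begin{prop}\label{prop:fill}
Let $V$ be a representation of $\tG$ over $k$ such that $\tau=r_PV$ is admissible and cuspidal. Let $\iota:V\to i_P\tau$ be the adjunction map, and put $d=|W(M)|$. Then
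\[
D^3(i_P\tau)\subseteq\sum_{i=0}^{d-1}a_\tau^i\,\iota(V).
\]
\end{prop}

\begin{proof}
Denote by $V'$ the right-hand side, which is a subrepresentation of $i_P\tau$. The map $s=r_P(\iota):\tau\to r_Pi_P\tau$ is an $\tM$-equivariant section of $\ev$, and $r_PV'=\sum_{i<d}a_\tau^is(\tau)$.

The operator $\Delta$ is a polynomial of degree $d-1$ in $a_\tau$. Its coefficients are linear combinations of operators $b_G$, which preserve $s(\tau)$. For $x\in r_Pi_P\tau$, Lemma~\ref{lemma:Delta} therefore gives
\begin{equation}\label{eq:into}
\Delta x=\Delta s(\ev x)\in r_PV'.
\end{equation}

Consider $s'=r_P(\cJ_{P|\oP})\circ\beta:\tau\to r_Pi_P\tau$. It transforms $\tau(b)$ into $b_G$ by equivariance, and into $b_\tau$ by functoriality. So
\[
r_P(D\cJ_{P|\oP})\circ\beta=\Delta s',
\]
and this map takes values in $r_PV'$ by \eqref{eq:into}. Apply Lemma~\ref{lemma:inj} to the composition of $D\cJ_{P|\oP}$ with the projection onto $i_P\tau/V'$. It shows that the image of $D\cJ_{P|\oP}$ lies in $V'$. By Proposition~\ref{prop:JJ}, this image contains $D^3(i_P\tau)$.
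\end{proof}

\section{Multiplicities --- integral supercuspidal support}\label{sec:integral}

Let $K$ be a compact open subgroup of $\tG$ of pro-order prime to $\ell$, and let $\kappa$ be an irreducible representation of $K$ over $\Ql$. The idempotent $e$ that projects onto the $\kappa$-isotypic component has coefficients in $\Zl$. For an admissible representation $V$ over $\Ql$ or $k$, put
\[
\lambda(V)=\dim eV .
\]
Over $\Ql$ this is $\dim\kappa\cdot[V:\kappa]$. It is additive in $V$, and its value on an induced representation does not change when the inducing representation is twisted by an unramified character.

By a \emph{lattice} in an admissible representation $V$ over $\Ql$ we mean a stable $\Zl$-submodule $\cL$ that spans $V$ and whose invariants under each open pro-$p$ subgroup are free of finite rank. Then $\lambda(\cL\otimes k)=\lambda(V)$. Recall that a torsion-free $\Zl$-module is flat, and is free if it is finitely generated. It follows that the intersection of a lattice with a subrepresentation is a lattice, and so is its image in a quotient obtained by dividing by that intersection.

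In this section, $\sigma$ is an irreducible supercuspidal representation of $\tM$ that is \emph{integral}, meaning that $Z_M$ acts by a character with values in $\Zl^\times$. Decompose $\sigma=\bigoplus_\omega\sigma_\omega$ according to the characters of $\cC$. An element $g\in\tM$ maps $\sigma_\omega$ onto $\sigma_{\omega\chi_g}$.

\begin{lemma}\label{lemma:lattice}
The representation $\sigma$ contains a lattice $\sigma_0$ that is the direct sum of its intersections with the $\sigma_\omega$.
\end{lemma}

\begin{proof}
Pairing with a fixed non-zero smooth linear form embeds $\sigma$ in a space of functions on $\tM$ with compact support modulo $Z_M$. The functions with values in $\Zl$ in the image form a lattice $\sigma'$ (compare \cite[II.4]{Vig}). Put $\sigma_0=\bigoplus_\omega(\sigma'\cap\sigma_\omega)$. It is stable under $\tM$ and contains $|\cC|\sigma'$. A pro-$p$ subgroup preserves each $\sigma_\omega$, so its invariants in $\sigma_0$ are free of finite rank.
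\end{proof}

Put $\osi=\sigma_0\otimes k$. This is an admissible cuspidal representation, graded by the characters of $\cC$ over $\Ql$. We now take $R=k$ and let $a$ be a lift of $y(\varpi)^m$. Put $d=|W(M)|$.

\begin{lemma}\label{lemma:kernel}
For every $P\in\cP(M)$, the kernel of $D^3$ on $e\,i_P\osi$ has dimension at most
\[
3(d-1)\frac{H_G}{N_\ell}\,\lambda(i_P\sigma).
\]
\end{lemma}

\begin{proof}
Let $g_j$ be representatives of $\tP\backslash\tG/K$. Let $I_\omega$ be the space of $f\in i_P\osi$ that map each $g_jK$ into $\osi_\omega$. The groups $\tP\cap g_jKg_j^{-1}$ have pro-order prime to $\ell$, so the homomorphism $g\mapsto\chi_g$ is trivial on their images in $\tM$. They therefore preserve each $\osi_\omega$. Hence $i_P\osi=\bigoplus_\omega I_\omega$ as a representation of $K$.

Up to an invertible operator, $D^3$ is a product of $3(d-1)$ factors $1-b$, with $b=a^{-1}a_w$ and $w\neq1$. Such a $b$ maps $eI_\omega$ isomorphically onto $eI_{\omega\chi_b}$. A vector fixed by $b$ is thus determined by its components at one character in each coset of the group generated by $\chi_b$. By Lemma~\ref{lemma:y}(2), the kernel of $1-b$ has dimension at most $(H_G/N_\ell)\lambda(i_P\osi)$. Finally $\lambda(i_P\osi)=\lambda(i_P\sigma)$.
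\end{proof}

\begin{prop}\label{prop:integral}
Let $P,P'\in\cP(M)$, and let $V$ be a subquotient of $I=i_{P'}\sigma$. Put $\delta=3(d-1)H_G/N_\ell$. Then
\[
\Bigl(\frac{\len(r_PV)}d-\delta\Bigr)\lambda(I)\le\lambda(V)\le\Bigl(\frac{\len(r_PV)}d+2\delta\Bigr)\lambda(I).
\]
\end{prop}

\begin{proof}
Write $V=V_1/V_2$. Let $\cL_i=V_i\cap i_{P'}\sigma_0$ and $\cL=\cL_1/\cL_2$. Then $\cL$ is a lattice in $V$, and by flatness $\overline V=\cL\otimes k$ is a subquotient of $i_{P'}\osi$.

By Proposition~\ref{prop:geom}, $r_Pi_{P'}\sigma_0$ is a lattice in $r_PI$. Since $r_P$ is exact, it preserves torsion-freeness, and $r_P\cL$ is a lattice in $r_PV$. Its reduction $\tau=r_P\overline V$ is a subquotient of $r_Pi_{P'}\osi$, so it is admissible and cuspidal. The Jordan--H\"older factors of $r_PV$ are conjugates $w\sigma$, and $\lambda(i_Pw\sigma)=\lambda(I)$. Hence
\begin{equation}\label{eq:total}
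\lambda(i_P\tau)=\lambda(i_Pr_PV)=\len(r_PV)\,\lambda(I).
\end{equation}

Consider the dimension of the kernel of an endomorphism of a finite-dimensional space. It does not increase on passing to a stable subquotient, and it is subadditive in exact sequences. The functor $\tau\mapsto e\,i_P\tau$ is exact, and $r_Pi_{P'}\osi$ is filtered by the $d$ representations $w\osi$. Each $w\sigma_0$ is a lattice as in Lemma~\ref{lemma:lattice}, so Lemma~\ref{lemma:kernel} applies to it. It follows that the kernel of $D^3$ on $e\,i_P\tau$ has dimension at most $d\delta\lambda(I)$.

By Proposition~\ref{prop:fill}, the rank of $D^3$ on $e\,i_P\tau$ is at most $d\lambda(\overline V)=d\lambda(V)$. With \eqref{eq:total} we obtain
\[
d\lambda(V)\ge\len(r_PV)\lambda(I)-d\delta\lambda(I),
\]
which is the first inequality. The second follows by applying the first to $V_2$ and to $I/V_1$, since $\len(r_PI)=d$.
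\end{proof}

\section{Harish-Chandra's $j$-function and multiplicities --- the general case}\label{sec:general}

It remains to treat twists of an integral $\sigma$ by unramified characters that do not take values in $\Zl^\times$. We will show that such twists cause no new reducibility.

Let $\alpha$ be a reduced root of $A_M$. Let $M_\alpha$ be the corresponding Levi subgroup, in which $M$ is maximal, and let $h_\alpha$ generate $(M\cap M_\alpha^1)/M^1\simeq\mathbb Z$. Relative to $\tM_\alpha$, there are two standard intertwining operators between the representations induced from $\sigma\otimes\chi$. They are given by integrals over the unipotent radicals for $\chi$ in suitable cones, and they extend rationally in the unramified character $\chi$. Their composition, in either order, is a scalar rational function $j_\alpha(\chi)$; see \cite[\S2.4]{Li} and \cite[\S3]{HW}. We need the following consequence of the explicit formula for $\mu=j_\alpha^{-1}$ in \cite[Proposition~3.8]{HW}:
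\begin{equation}\label{eq:shape}
\text{$j_\alpha$ is a rational function of $t=\chi(h_\alpha)$ with no pole at $t=0$ or $t=\infty$.}
\end{equation}

\begin{prop}\label{prop:rankone}
Let $\sigma$ be integral. If $\chi(h_\alpha)\notin\Zl^\times$, then the two standard intertwining operators relative to $\tM_\alpha$ are regular and bijective at $\sigma\otimes\chi$.
\end{prop}

\begin{proof}
We apply Sections~\ref{sec:reg} and~\ref{sec:modl} to $M_\alpha$ in place of $G$, with the same $c$. Let $P$ and $\oP$ now denote the two parabolic subgroups of $M_\alpha$ with Levi factor $M$. Take $R=\Zl[\Lambda]$, let $\tau=\sigma_0\otimes R$ be the twist of $\sigma_0$ by the universal unramified character, and let $a\in Z_M$ be a lift of $y(\varpi)^n$.

Then $D$ acts by an element of $R$. If $N_{M_\alpha}(M)=M$, this element is $1$. Otherwise, by Lemma~\ref{lemma:y}(2), it is a unit of $R$ times $1-\gamma t^i$, with $\gamma\in\Zl^\times$ and $i\ne0$. Put $E=1$ in the first case and $E=(1-\gamma t^i)^3$ in the second.

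Where it converges, the map $f\mapsto\int_Uf(u)\,du$ defines an $\tM$-homomorphism $r_Pi_{\oP}(\sigma\otimes\chi)\to\sigma\otimes\chi$ that is left inverse to $\beta$. Composing it with $\Delta$ shows that $\cJ_{P|\oP}$ specializes to $D$ times the standard operator. The same holds for $\cJ_{\oP|P}$. By rational continuation, the standard operators are regular when $t$ is not a unit, and $D\cJ_{P|\oP}\cJ_{\oP|P}$ is multiplication by $D^3j_\alpha$.

The last operator is defined over $R$, so $D^3j_\alpha\in R$. By Proposition~\ref{prop:JJ} applied to $k[\Lambda]$, it is congruent to $D^3$ modulo the maximal ideal of $\Zl$. Thus $Ej_\alpha$ is a Laurent polynomial in $t$ with coefficients in $\Zl$, and it is congruent to $E$. By \eqref{eq:shape}, its exponents lie between the extreme exponents of $E$. Its two extreme coefficients are therefore units, and so all its roots are units. Hence $j_\alpha(\chi)\neq0$ when $t$ is not a unit, and both operators are bijective.
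\end{proof}

Let $v:\Ql^\times\to\mathbb Q$ be the valuation. Let $\sigma_1$ be any irreducible supercuspidal representation of $\tM$. The composition of $v$ with its central character on $Z_M$ extends uniquely to a homomorphism $\nu:\Lambda\to\mathbb Q$. We view $\nu$ in $a_M^*=\Hom(\Lambda,\mathbb R)$, inside the Euclidean space on which $W$ acts.

Let $L\supseteq M$ be the Levi subgroup whose reduced $A_M$-roots are the $\alpha$ with $\nu(h_\alpha)=0$. Then $\nu\in a_L^*$, and the stabilizer of $\nu$ in $W$ is the Weyl group $W^L$ of $L$. Choose an unramified character $\eta$ of $L$ with $v\circ\eta=\nu$. The representation $\sigma=\sigma_1\otimes\eta^{-1}$ is integral. Fix a parabolic subgroup $S=LU_S\in\cP(L)$.

\begin{prop}\label{prop:irred}
If $\pi_L$ is an irreducible representation of $\widetilde L$ with supercuspidal support $(M,\sigma_1)$, then $i_S\pi_L$ is irreducible.
\end{prop}

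\begin{proof}
For a representation $V$ of $\tG$ of finite length, let $(r_SV)_\nu$ be the sum of the generalized eigenspaces of $Z_L$ in $r_SV$ whose characters have valuation $\nu$. This is an exact functor of $V$.

By the geometric lemma, $r_Si_S\pi_L$ has a filtration indexed by $W^L\backslash W/W^L$. On the term indexed by $w$, the characters of $Z_L$ have as valuation the orthogonal projection of $w\nu$ to $a_L^*$. Since $w\nu$ and $\nu$ have the same norm, this projection equals $\nu$ only if $w\nu=\nu$, that is, $w\in W^L$. So $(r_Si_S\pi_L)_\nu=\pi_L$.

It is now enough to show that $(r_S\pi)_\nu\neq0$ for each irreducible subquotient $\pi$ of $i_S\pi_L$. We have $\pi\subseteq i_{P'}\sigma_1$ for some $P'\in\cP(M)$. Put $P''=(P'\cap L)U_S$. A minimal gallery from $P'$ to $P''$ crosses only walls of roots $\alpha$ outside $L$, and for these $\eta(h_\alpha)$ is not a unit. By Proposition~\ref{prop:rankone} and induction in stages,
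\[
i_{P'}\sigma_1\simeq i_{P''}\sigma_1=i_S\bigl(i^L_{P'\cap L}\sigma_1\bigr).
\]
Frobenius reciprocity gives a non-zero map from $r_S\pi$ to $i^L_{P'\cap L}\sigma_1$, on which $Z_L$ acts by a character of valuation $\nu$.
\end{proof}

\begin{thm}\label{thm:main}
Let $\ell\ne p$ be a prime, $K$ a compact open subgroup of $\tG$ of pro-order prime to $\ell$, and $\kappa$ an irreducible representation of $K$. Let $\sigma_1$ be an irreducible genuine supercuspidal representation of $\tM$, let $P\in\cP(M)$, and let $\pi$ be an irreducible subquotient of $I=i_P\sigma_1$. Then the following hold.
\begin{enumerate}
\item One has
\[
\left|[\pi:\kappa]-\frac{\len(r_P\pi)}{|W(M)|}\,[I:\kappa]\right|\le\frac{6|W|H_G}{N_\ell}\,[I:\kappa].
\]
\item If $N_\ell\ge3|W|^2H_G$, then $\kappa$ occurs in $\pi$ if and only if it occurs in $I$.
\end{enumerate}
\end{thm}

\begin{proof}
We may assume that $N_\ell>H_G$, and we keep the notation above. Choose $P_1\in\cP(M)$ contained in $S$. Then $\pi$ is a subquotient of $i_{P_1}\sigma_1=i_S(i^L_{P_1\cap L}\sigma_1)$. By Proposition~\ref{prop:irred}, $\pi\simeq i_S\pi_L$ for an irreducible subquotient $\pi_L$ of $i^L_{P_1\cap L}\sigma_1$.

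The representation $V=i_S(\pi_L\otimes\eta^{-1})$ is a subquotient of $i_{P_1}\sigma$, with $\sigma$ integral. We have $\lambda(V)=\lambda(\pi)$ and $\lambda(i_{P_1}\sigma)=\lambda(I)$. By the geometric lemma, $r_P\pi$ and $r_PV$ are filtered by conjugates of cuspidal Jacquet modules of $\pi_L$ and of $\pi_L\otimes\eta^{-1}$ respectively. So they have the same length. The inequalities of Proposition~\ref{prop:integral} therefore hold for $\pi$, and they give (1), since $d\le|W|$.

For (2), note that $[I:\kappa]$ does not depend on $P$. So we may choose $P$ with $r_P\pi\ne0$. The hypothesis gives $\delta<1/d$, and the first inequality of Proposition~\ref{prop:integral} shows that $\lambda(\pi)>0$ if $\lambda(I)>0$. The converse is clear.
\end{proof}

\begin{cor}
Assume \eqref{eq:high}. Let $\kappa$ be an irreducible representation of a compact open pro-$p$ subgroup of $\tG$. Then the genuine representations generated by their $\kappa$-isotypic vectors form a direct sum of Bernstein components. In other words, $\kappa$ is a type.
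\end{cor}

\begin{proof}
The number $[i_P(\sigma_1\otimes\chi):\kappa]$ does not depend on the unramified character $\chi$. By Theorem~\ref{thm:main}(2), in each Bernstein component either all irreducible representations contain $\kappa$ or none does. Let $V$ belong to a component and let $V'$ be the subrepresentation generated by $eV$. In the first case $V/V'$ has no irreducible subquotient, so $V'=V$. In the second case $eV=0$, since a non-zero vector of $eV$ would generate a representation with an irreducible quotient containing $\kappa$.
\end{proof}

\begin{rmk}\label{rmk:degree}
Suppose that $Q(\alpha^\vee)\neq0$ for all $\alpha$, and put $x=3|W|^2H_G\max_\alpha|Q(\alpha^\vee)|$. If $n_\ell\ge x$, then $N_\ell\ge3|W|^2H_G$. An integer all of whose prime power divisors are at most $x$ divides $x!$. Hence \eqref{eq:high} holds for every $n$ whose prime-to-$p$ part is greater than $x!$.
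\end{rmk}

\section{Application to wave front sets and Whittaker models}\label{sec:whittaker}

In this section $F$ has characteristic zero and the coefficients are complex. Fix a non-trivial additive character $\psi_F$ of $F$, and let $\mathfrak g$ be the Lie algebra of $G$. Near $0$ the exponential map lifts canonically to $\tG$. The character of a genuine representation $V$ of finite length has an expansion
\[
\Theta_V(\exp Z)=\sum_{\cO}c_{\cO}(V)\,\widehat\mu_{\cO}(Z)
\]
near $0$, where $\cO$ runs over the nilpotent $G$-orbits in $\mathfrak g^*$ and $\mu_\cO$ is an invariant measure on $\cO$ (\cite[\S4]{Li}, \cite{Pat}). Let $\WF(V)$ be the set of orbits that are maximal, for the closure order, among those with $c_\cO(V)\neq0$.

\begin{thm}\label{thm:WF}
Assume \eqref{eq:high}. Let $\sigma$ be an irreducible genuine supercuspidal representation of $\tM$ and $\pi$ an irreducible subquotient of $I=i_P\sigma$. Then $\WF(\pi)=\WF(I)$. For $\cO\in\WF(I)$,
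\[
\left|\frac{c_\cO(\pi)}{c_\cO(I)}-\frac{\len(r_P\pi)}{|W(M)|}\right|\le\frac{6|W|H_G}{N_\ell}.
\]
In particular, the wave front set is constant on each Bernstein component.
\end{thm}

\begin{proof}
We read the leading coefficients from multiplicities, as in \cite{MW1}. Let $\cN$ be the set of orbits that occur in the expansion of some irreducible subquotient of $I$. Let $\cO$ be maximal in $\cN$, and take $X\in\cO$. There is a lattice $\mathfrak l\subset\mathfrak g^*$ such that $X+\mathfrak l$ meets no other orbit of $\cN$.

For $j\ge0$, let $\mathfrak k_j\subset\mathfrak g$ be the annihilator of $\varpi^{-2j}\mathfrak l$ with respect to $\psi_F$. Thus $\mathfrak k_j=\varpi^{2j}\mathfrak k_0$. For $j$ large, $\exp\mathfrak k_j$ is a compact open pro-$p$ subgroup of $\tG$ on which the expansions of all the subquotients of $I$ are valid. The non-linear terms of the Campbell--Hausdorff formula on $\mathfrak k_j$ lie in $\varpi^{4j-j_0}\mathfrak k_0$ for a constant $j_0$. So, for $j$ large,
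\[
\kappa(\exp Z)=\psi_F(\langle\varpi^{-2j}X,Z\rangle)
\]
is a character of this subgroup. For a subquotient $V$ of $I$, Fourier inversion gives
\[
[V:\kappa]=\sum_{\cO'\in\cN}c_{\cO'}(V)\,\mu_{\cO'}\bigl(\varpi^{-2j}(X+\mathfrak l)\bigr).
\]
Nilpotent orbits are stable under multiplication by squares, so only $\cO'=\cO$ contributes. Thus $[V:\kappa]=C\,c_\cO(V)$, with $C>0$ independent of $V$.

Since $\cO\in\cN$, the character $\kappa$ occurs in $I$. By Theorem~\ref{thm:main}(2), it occurs in $\pi$. So $c_\cO(I)$ and $c_\cO(\pi)$ are both positive. It follows that $\WF(\pi)$ and $\WF(I)$ both equal the set of maximal elements of $\cN$. The estimate is Theorem~\ref{thm:main}(1). The last assertion holds because the character of $I$ near $1$ does not change under unramified twists of $\sigma$.
\end{proof}

Now let $G$ be quasi-split. Let $B=TU_B$ be a Borel subgroup and $\psi$ a non-degenerate character of $U_B$. Every supercuspidal support has a representative $(M,\sigma)$ with $M$ standard. Take $P\in\cP(M)$ with $\oP\supseteq B$. Write $\mathrm{Wh}(\pi)$ for the space of $(U_B,\psi)$-coinvariants of $\pi$, and $\mathrm{Wh}(\sigma)$ for the space of $(U_B\cap M,\psi)$-coinvariants of $\sigma$.

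\begin{thm}\label{thm:generic}
Assume \eqref{eq:high}. Let $\pi$ be an irreducible genuine representation of $\tG$ with supercuspidal support $(M,\sigma)$. Then $\mathrm{Wh}(\pi)\neq0$ if and only if $\mathrm{Wh}(\sigma)\ne0$. Moreover,
\[
\left|\dim\mathrm{Wh}(\pi)-\frac{\len(r_P\pi)}{|W(M)|}\dim\mathrm{Wh}(\sigma)\right|\le\frac{6|W|H_G}{N_\ell}\dim\mathrm{Wh}(\sigma).
\]
\end{thm}

\begin{proof}
Let $\cO$ be the regular nilpotent orbit attached to $\psi$. By the theorem of M\oe glin and Waldspurger \cite{MW1}, extended to covers by Patel \cite{Pat}, and with its normalization of measures, $\dim\mathrm{Wh}(V)=c_\cO(V)$ for every genuine $V$ of finite length. By heredity, $\mathrm{Wh}(i_P\sigma)\simeq\mathrm{Wh}(\sigma)$; this is a case of \cite[Theorem~5.2]{BZ}, see also \cite{Rod,Ban}.

If $\mathrm{Wh}(\sigma)=0$, then $\mathrm{Wh}(\pi)=0$ by exactness. Otherwise $\cO\in\WF(i_P\sigma)$, since a regular orbit is maximal, and Theorem~\ref{thm:WF} applies.
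\end{proof}

\section{Some remarks on the size of the degree}

The order of the error term in \eqref{eq:intro} cannot be improved. Take $G=\SL_2(F)$, with $F$ of characteristic zero and $Q(\alpha^\vee)=1$, and let $n$ be a power of an odd prime $\ell\ne p$. Then $N_\ell=n$. An unramified genuine principal series has Whittaker dimension $n$, which is odd. When it is reducible, each of its two constituents has a Jacquet module of length $1$, and its share of the Whittaker dimension differs from $1/2$ by at least $1/(2n)$. By the proof of Theorem~\ref{thm:WF}, this share is also a ratio of multiplicities.

The threshold \eqref{eq:high}, on the other hand, is certainly too large. For the principal series of depth zero, the sufficient condition of \cite{Kar} is much weaker. Our argument uses one prime $\ell$ at a time, and we do not know whether $N_\ell$ can be replaced in \eqref{eq:intro} by the least prime-to-$p$ part of the $n_\alpha$.

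Finally, the hypothesis $\ell\neq p$ is used throughout, for the integrality of $e$ and of the Haar measures. Covers whose degree is large only through its $p$-part are not treated here.

\end{document}
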